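\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\len}{len}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
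\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fo}{\mathfrak o}

\title{The height of torsion points on vector extensions of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic formula for the Weil height of every torsion point on a vector extension of an abelian variety $A$ over a number field. The main term depends only on the extension class and on the annihilator of the point in $\End(A)$. For a point of order $N$ the error is $O(\log\log N)$, which is optimal. In particular, we determine all limit values of the ratio of the height to $\log N$.

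On the universal vector extension, we show that this height measures the change of the Faltings height under a cyclic isogeny. This extends a formula of Szpiro and Ullmo, with error $O(\log\log N)$, to all abelian varieties, without the Mumford--Tate conjecture. It also bounds the degree of the algebraic solutions of a linear differential equation over $\Qb(x)$ polynomially in its height, independently of its field of definition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines the height of the torsion points on a vector extension of an abelian variety, up to an error of optimal size. Along the way, we relate the denominators of torsion points on the universal vector extension to Faltings heights. We give applications to isogenies and to linear differential equations.

On a semi-abelian variety, torsion points have bounded height. Cohen \cite{cohen} found that this fails for extensions by the additive group, and Chambert-Loir \cite{CL96} showed that a point of order $N$ has height at most $\log N+O(1)$. This leaves open the problem of finding the actual height of a given torsion point. We shall see that the answer depends on more than $N$, and that it is governed by the endomorphism ring.

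\subsection{Heights on vector extensions}\label{par:setup}

Let $A$ be an abelian variety of dimension $g\ge1$ over a number field $K\subset\Qb$ of degree $d$. We assume that all its geometric endomorphisms are defined over $K$, and we put $R=\End(A)$. Consider an extension
\[
 0\longrightarrow V\longrightarrow G\longrightarrow A\longrightarrow 0
\]
by a vector group, with class $\xi\ne0$ in $\Ext^1(A,V)$. The ring $R$ acts on the right on this $K$-vector space, by pullback. Every torsion point $P\in A(\Qb)$ has a unique torsion lift $P^\natural\in G(\Qb)$, which has the same order.

As a torsor, $G$ is the inverse image of $1$ in an extension of vector bundles
\[
 0\longrightarrow V\otimes\cO_A\longrightarrow\mathcal F\longrightarrow\cO_A\longrightarrow0 .
\]
It is therefore the complement of a divisor $H_\infty$ in the bundle $\overline G$ of lines in $\mathcal F$. Let $h_G$ be an absolute logarithmic Weil height attached to $H_\infty$. Since $\Pic(\overline G)=\ZZ H_\infty\oplus\Pic(A)$, every Weil height on $\overline G$ agrees on torsion points with a multiple of $h_G$, up to a bounded function.

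\subsection{The asymptotic formula}

Choose an $R$-stable $\cO_K$-lattice $\cM\subset\Ext^1(A,V)$ containing $\xi$. For a torsion point $P$, set
\[
 I_P=\{u\in R: uP=0\},\qquad \fd(P)=\{c\in\cO_K: c\,\xi\in\cM I_P\}.
\]
The ideal $\fd(P)$ contains the order of $P$. We write $\deg\fd=\frac1d\log\#(\cO_K/\fd)$. The number $\deg\fd(P)$ is unchanged by extension of $K$, and another choice of $\cM$ changes it by a bounded amount.

\begin{theorem}\label{thm:main}
For every torsion point $P\in A(\Qb)$, of order $N$,
\[
 h_G(P^\natural)=\deg\fd(P)+O\Big(1+\sum_{p\mid N}\frac{\log p}{p}\Big),
\]
with an implied constant independent of $P$.
\end{theorem}

The error is $O(\log\log 3N)$, and this cannot be improved in general (Remark \ref{rmk:optimal}). It is bounded when the prime factors of $N$ lie in a fixed finite set. If $R=\ZZ$, the formula reads
\[
 h_G(P^\natural)=\log N+O(\log\log3N).
\]

In general the growth rate varies with the point. For an embedding $\sigma:K\to\Qb$, let $\xi^\sigma$ be the image of $\xi$ in $\Ext^1(A,V)\otimes_{K,\sigma}\Qb$. For $u\in R\otimes\Qb$, define
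\[
 \Supp(u)=\{\sigma:\xi^\sigma u\ne0\},\qquad \kappa(G)=\min_{u\neq0}\frac{\#\Supp(u)}{d}.
\]

\begin{theorem}\label{thm:interval}
Let $P$ range over the torsion points of $A$, and let $N$ denote the order of $P$.
\begin{enumerate}[(i)]
\item We have $\kappa(G)\log N-O(\log\log3N)\le h_G(P^\natural)\le\log N+O(1)$.
\item The limit points of $h_G(P^\natural)/\log N$, as $N\to\infty$, form the whole interval $[\kappa(G),1]$.
\item If $G$ contains a non-zero abelian subvariety, then $\kappa(G)=0$. Otherwise $\kappa(G)\ge 1/(2g)$. For the universal vector extension, $\kappa(G)\ge1/2$.
\end{enumerate}
\end{theorem}

Both lower bounds in (iii) are attained (Example \ref{ex:cm}).

\subsection{Formulae for elliptic curves}

Let $A$ be given by $y^2=4x^3-g_2x-g_3$, with periods $\omega_1,\omega_2$, quasi-periods $\eta_1,\eta_2$ and Weierstrass zeta function $\zeta$. If $P\neq0$ is represented by $a\omega_1+b\omega_2$ with $a,b\in\QQ$, then the value of the weight one Eisenstein series
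\[
 Z(P)=\zeta(a\omega_1+b\omega_2)-a\eta_1-b\eta_2
\]
is algebraic. It is the value at $P^\natural$ of an affine fibre coordinate on the universal vector extension over $A\setminus\{0\}$. The local heights of this coordinate and of $H_\infty$ differ by at most a multiple of a non-negative local height of the divisor $(0)$. Hence $h(Z(P))=h_G(P^\natural)+O(1)$, and Theorem \ref{thm:main} gives
\[
 h(Z(P))=O(\log\log3N)+
 \begin{cases}
 \log N&\text{if }R=\ZZ,\\
 \frac12\log\#(R\cdot P)&\text{if $R$ is a maximal imaginary quadratic order.}
 \end{cases}
\]

\subsection{Applications}

Let $h_F$ denote the stable Faltings height.

\begin{theorem}\label{thm:faltings}
Define $\fd(P)$ using the universal vector extension of $A$. For every point $P$ of order $N$,
\[
 h_F(A/\langle P\rangle)=\deg\fd(P)-\tfrac12\log N+O(\log\log3N),
\]
with an implied constant independent of $P$. In particular, if $R=\ZZ$, then
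\[
 h_F(A/\langle P\rangle)=\tfrac12\log N+O(\log\log3N).
\]
\end{theorem}

This follows from Theorem \ref{thm:main} and from a comparison which is uniform in $A$ (Theorem \ref{thm:isogeny}). That uniformity has a second consequence. For a differential operator $L=\sum_{i=0}^ra_i(x)\partial^i$ with $a_i\in\Qb[x]$ and $a_r\neq0$, let $h(L)$ be the absolute logarithmic projective height of its vector of coefficients.

\begin{theorem}\label{thm:ode}
For all $r$ and $\delta$ there is a constant $C$ with the following property. If $L$ has order $r$ and all $a_i$ have degree at most $\delta$, then the algebraic solutions of $Ly=0$ generate an extension of $\Qb(x)$ of degree at most $\exp\big(C(1+h(L))\big)$.
\end{theorem}

The constant does not depend on the number field generated by the coefficients, and the singularities of $L$ may be irregular. The operators $Nx\partial-1$ show that the shape of the bound is optimal.

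\subsection{Relation to earlier work}

The closest work is Chambert-Loir's \cite{CL96}, which follows Cohen's \cite{cohen}. He constructs an Arakelov height on the compactified universal extension, proves the upper bound in Theorem \ref{thm:interval}(i), and relates heights of torsion points to $p$-adic periods. The description of Hodge--Tate periods through the universal extension is due to Coleman \cite{coleman}. Section \ref{sec:local} recasts these ideas in the form we need, including at places of bad reduction. To our knowledge, neither an asymptotic formula valid for all torsion points nor the optimal constant $\kappa(G)$ has appeared before.

Szpiro and Ullmo \cite{SU99} computed $h_F(A/\langle P\rangle)$ up to $O(1)$ for elliptic curves without complex multiplication. Mocz \cite{mocz} studied isogenies of CM abelian varieties. Kisin and Mocz \cite{KM} proved a Northcott property in isogeny classes under the Mumford--Tate conjecture; see also \cite{lin}. Averaging local terms over a Galois orbit is an idea from this line of work. For cyclic subgroups, we show that the average is controlled by the \emph{linear span} of the Galois image, which is known by Faltings' theorem.

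The reduction of Theorem \ref{thm:ode} to the order of a point on a Jacobian is classical; see Baldassarri--Dwork \cite{BD79} and Singer \cite{singer}. The classical bounds for this order come from reduction modulo primes, and they depend on the field of definition.

\subsection{Outline of the proofs}

In Section \ref{sec:local} we express the local heights of $P^\natural$ through the Hodge--Tate map, which is almost surjective by a theorem of Fargues. In Section \ref{sec:isogeny} we deduce the comparison with Faltings heights. Section \ref{sec:galois} shows that the mean local height over a Galois orbit is within $O(p^{-1}\log p)$ of its maximum. Section \ref{sec:formula} computes this maximum in terms of $\fd(P)$. Section \ref{sec:ode}, which uses only Sections \ref{sec:local} and \ref{sec:isogeny}, treats differential equations.

Throughout, $|p|=1/p$ on $\CC_p$, the valuation ring of $\CC_p$ is $\fo$, and $\varpi\in\fo$ is an element with $\ord_p\varpi=2/(p-1)$. The module of invariant differentials of a group scheme $\mathcal G$ is $\omega_{\mathcal G}$. For a character $\chi:\mathcal G\to\Gm$ we write $\dlog\chi=\chi^*(dt/t)$.

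\section{Local heights on vector extensions}\label{sec:local}

\subsection{The universal vector extension}

Let $B$ be the dual of $A$. A point $a$ of $A$ corresponds to an extension $E_a$ of $B$ by $\Gm$. We call $\eta\in\omega_{E_a}$ \emph{normalised} if it restricts to $dt/t$ on $\Gm$. The pairs $(a,\eta)$ with $\eta$ normalised, added by Baer sum, form the universal vector extension $A^\natural$ of $A$, whose vector part is $\omega_B$ \cite[Ch.~I, \S2]{MM74}.

Thus $\Ext^1(A,V)=\Hom_K(\omega_B,V)$, the group $G$ is the pushout of $A^\natural$ along $\xi$, and the fibre $\mathcal F_a$ is the pushout of $\omega_{E_a}$. An element $u\in R$ acts on $\omega_B$ by pullback along the dual endomorphism $u^\vee$. This is a left action, and $\xi u$ is the composite $\xi\circ u$.

We enlarge $K$ so that $A$ is semistable. Let $\cB$ be the identity component of the N\'eron model of $B$. Its formation commutes with finite extensions of $K$ and with completion. Fix a lattice $\cV\subset V$ containing $\xi(\omega_\cB)$, and take $\cM=\Hom_{\cO_K}(\omega_\cB,\cV)$. When $G=A^\natural$, we always take $\cV=\omega_\cB$. All $p$-adic norms on these spaces refer to these lattices.

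The next lemma is a form of \cite[Exp.~VIII, 7.1]{SGA7}.

\begin{lemma}\label{lem:extend}
Let $S$ be a regular noetherian flat $\cO_K$-scheme. Restriction to $S_K$ is an equivalence from extensions of $\cB_S$ by $\Gm$ to extensions of $B_{S_K}$ by $\Gm$.
\end{lemma}

\begin{proof}
Each power $\cB_S^k$ is regular and has irreducible fibres over $S$. Every divisor on it which misses the generic fibre is therefore pulled back from $S$. It follows that restriction is an equivalence on line bundles rigidified along the zero section. An extension is such a line bundle $\mathcal L$ on $\cB_S$, together with an isomorphism $m^*\mathcal L\cong p_1^*\mathcal L\otimes p_2^*\mathcal L$ on $\cB_S^2$. The identities required of this isomorphism can be checked over $S_K$.
\end{proof}

\subsection{Integral structures}

Fix $\sigma:K\to\CC_p$. We work over a sufficiently large finite extension $F\subset\CC_p$ of $\QQ_p$ containing $\sigma(K)$. For $a\in A(F)$, Lemma \ref{lem:extend} extends $E_a$ to an extension $\cE_a$ of $\cB$ over $\cO_F$. Choose a normalised $\eta_a\in\omega_{\cE_a}$.

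\begin{definition}
Write a point $x\in G(F)$ above $a$ as the sum of the image of $(a,\eta_a)$ and a vector $w\in V\otimes F$. Its \emph{local height} is $\lambda_\sigma(x)=\log^+\|w\|$. For a finite extension $K'/K$ and $x\in G(K')$, put
\[
 \hat h_G(x)=\frac1{[K':\QQ]}\sum_p\ \sum_{\sigma:K'\to\CC_p}\lambda_\sigma(x).
\]
\end{definition}

Equivalently, $\lambda_\sigma(x)$ is the logarithm of the norm of $x\in\mathcal F_a$ for the lattice obtained from $\omega_{\cE_a}$ by pushout. So it depends neither on $\eta_a$ nor on $F$. Since Baer sums can be formed over $\cO_F$,
\begin{equation}\label{eq:ultra}
 \lambda_\sigma(x\pm y)\le\max(\lambda_\sigma(x),\lambda_\sigma(y)).
\end{equation}

\begin{proposition}\label{prop:weil}
The difference $h_G-\hat h_G$ is bounded on torsion points.
\end{proposition}

\begin{proof}
By de Jong's theorem \cite[Theorem 8.2]{dJ96}, there is a regular projective flat $\cO_K$-scheme $S$ with a surjection $S_K\to A$. By Lemma \ref{lem:extend}, the family $(E_a)$ pulled back to $S_K$ extends to an extension $\cE$ of $\cB_S$. The pushout of $\omega_\cE$ along $\xi:\omega_\cB\to\cV$ is a vector bundle on $S$ extending the pullback of $\mathcal F$.

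A point of $S(F)$ above $a$ extends to $S(\cO_F)$, and the pullback of $\cE$ along it is $\cE_a$, by uniqueness. The norms defining $\lambda_\sigma$ thus come from one vector bundle on a projective model. Choose hermitian metrics on $\mathcal F$ at the archimedean places. By functoriality of heights, $h_G(x)-\hat h_G(x)$ is, up to $O(1)$, the mean of $\log\|x\|$ over the complex embeddings. This mean is bounded on torsion points, which lie in the maximal compact subgroup of $G(\CC)$ for each embedding of $K$.
\end{proof}

\subsection{Torsion lifts and the Hodge--Tate map}

Let $P\in A(F)$ be a torsion point. Let $\varphi:\cB'\to\cB$ be an isogeny of semi-abelian schemes over $\cO_F$ such that $\varphi^*E_P$ is trivial, and let $M$ be its kernel. By Lemma \ref{lem:extend}, applied to $\cB'$, the isogeny lifts to a homomorphism $s:\cB'\to\cE_P$. Its restriction to $M$ is a character $\chi_P:M\to\Gm$. On the generic fibre, $\chi_P$ is the Weil pairing with $P$; we take this as our sign convention.

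\begin{lemma}\label{lem:lift}
The torsion lift of $P$ to $A^\natural$ is $(P,\eta_P-w)$, where $\varphi^*w=s^*\eta_P\in\omega_{\cB'}$. The class of $\varphi^*w$ in $\omega_M=\omega_{\cB'}/\varphi^*\omega_\cB$ is $\dlog\chi_P$.
\end{lemma}

\begin{proof}
If $NP=0$, there is a unique character $\rho:E_P\to\Gm$ restricting to $t\mapsto t^N$, and the torsion lift is $(P,N^{-1}\dlog\rho)$. The character $\rho\circ s$ of the abelian variety $\cB'_F$ is trivial. Writing $N^{-1}\dlog\rho=\eta_P-w$, we get $s^*\eta_P=\varphi^*w$. The last assertion follows by restriction to $M$.
\end{proof}

Let $T_p$ be the Tate module of $A$. We extend $\sigma$ to $\Qb$ and apply the construction to $\varphi=[p^n]$. For $t=(P_n)_n\in T_p$, the classes $\dlog\chi_{P_n}\in\omega_\cB\otimes\fo/p^n$ are compatible. Their limit defines the \emph{Hodge--Tate map}
\[
 \theta_\sigma:T_p\longrightarrow\omega_\cB\otimes_\sigma\fo .
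\]
It is $\ZZ_p$-linear and $R$-linear, by the corresponding properties of the Weil pairing. We extend it linearly to $T_p[1/p]$ and to $T_p\otimes\fo$.

By Lemma \ref{lem:lift}, torsion points of order prime to $p$ have local height zero. By \eqref{eq:ultra}, only the $p$-primary part of $P$ contributes to $\lambda_\sigma(P^\natural)$. If $\tau\in T_p[1/p]$ represents this part in $A[p^\infty]=T_p[1/p]/T_p$, the same lemma gives
\begin{equation}\label{eq:local}
 \lambda_\sigma(P^\natural)=\log^+\|\xi\theta_\sigma(\tau)\|.
\end{equation}

We use the following integral form of the Hodge--Tate decomposition, with an exponent valid for every $p$, including $2$.

\begin{theorem}[Fargues {\cite[\S5]{fargues}}]\label{thm:fargues}
Let $\mathcal H$ be a $p$-divisible group over $\fo$. The forms $\dlog\chi$, for $\chi\in\Hom(\mathcal H,\mu_{p^\infty})$, generate an $\fo$-module containing $\varpi\,\omega_{\mathcal H}$.
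\end{theorem}

\begin{corollary}\label{cor:surj}
\leavevmode
\begin{enumerate}[(i)]
\item The module $\theta_\sigma(T_p\otimes\fo)$ contains $\varpi(\omega_\cB\otimes\fo)$.
\item With $M$ as above, the forms $\dlog\chi$, for $\chi$ a character of the identity component $M^0_\fo$, generate an $\fo$-module containing $\varpi(\omega_M\otimes\fo)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathcal H$ be the $p$-divisible group of the formal group of $\cB$, so that $\omega_{\mathcal H}=\omega_\cB\otimes\fo$. Its Tate module is a direct summand of that of $B$. By perfectness of the Weil pairing, every homomorphism $\mathcal H\to\mu_{p^\infty}$ is induced by an element of $T_p$. This proves (i). For (ii), the group $M^0_\fo$ is a closed subgroup of the analogous group $\mathcal H'$ for $\cB'$, and $\omega_{\mathcal H'}\to\omega_M\otimes\fo$ is surjective.
\end{proof}

\section{Comparison with Faltings heights}\label{sec:isogeny}

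In this section $G=A^\natural$, and we write $\hat h$ for $\hat h_G$. The number $\hat h(P^\natural)$ depends only on the pair $(A,P)$ over $\Qb$.

\begin{theorem}\label{thm:isogeny}
For every abelian variety $A$ of dimension $g$ over $\Qb$ and every point $P$ of order $N$,
\[
 0\le h_F(A/\langle P\rangle)-h_F(A)+\tfrac12\log N-\hat h(P^\natural)\le2g\sum_{p\mid N}\frac{\log p}{p-1}.
\]
\end{theorem}

\begin{proof}
We may assume that $P\in A(K)$. Let $\varphi:\cB'\to\cB$ extend the dual of $A\to A/\langle P\rangle$, and let $M$ be its kernel. Faltings' isogeny formula \cite[Lemma 5]{faltings} and the invariance of $h_F$ under duality \cite[2.1.3]{raynaud} give
\begin{equation}\label{eq:faltings}
 \frac1d\log\#\omega_M=h_F(A/\langle P\rangle)-h_F(A)+\tfrac12\log N .
\end{equation}

Fix $\sigma:K\to\CC_p$. For finitely presented torsion $\fo$-modules, put $\len(\bigoplus\fo/c_i)=-\sum\log|c_i|$. This is additive in exact sequences. By Lemma \ref{lem:lift}, an element $c\in\fo$ kills $\dlog\chi_P\in\omega_M\otimes\fo$ if and only if $cw\in\omega_\cB\otimes\fo$. Hence
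\[
 \lambda_\sigma(P^\natural)=\len(\fo\cdot\dlog\chi_P).
\]
The generic fibre of $M$ is Cartier dual to $\langle P\rangle$. Every character of $M^0_\fo$ is therefore a power of $\chi_P$. By Corollary \ref{cor:surj}(ii), the quotient of $\omega_M\otimes\fo$ by $\fo\cdot\dlog\chi_P$ is killed by $\varpi$. It has $g$ generators, so
\[
 0\le\len(\omega_M\otimes_\sigma\fo)-\lambda_\sigma(P^\natural)\le 2g\,\frac{\log p}{p-1}.
\]
Both middle terms vanish if $p\nmid N$. We sum over $p$ and $\sigma$ and use \eqref{eq:faltings}.
\end{proof}

Bost's lower bound states that $h_F\ge-c_0g$ in dimension $g$, for an absolute constant $c_0$ \cite[Appendice]{GR14}. Applying it to $A/\langle P\rangle$, we obtain
\begin{equation}\label{eq:uniform}
 \tfrac12\log N\le\hat h(P^\natural)+h_F(A)+c_0g+2g\sum_{p\mid N}\frac{\log p}{p-1}.
\end{equation}

\begin{remark}\label{rmk:optimal}
For an elliptic curve without complex multiplication and squarefree $N$, the formula of \cite{SU99} is
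\[
 h_F(A/\langle P\rangle)=\tfrac12\log N-\sum_{p\mid N}\frac{\log p}{p+1}+O(1).
\]
Theorem \ref{thm:isogeny} then gives $\hat h(P^\natural)\le\log N-\sum_{p\mid N}\frac{\log p}{p+1}+O(1)$. So the error term of Theorem \ref{thm:main} has the right order of magnitude. It is of size $\log\log N$ when $N$ is the product of the primes up to some bound.
\end{remark}

\section{Averages over Galois orbits}\label{sec:galois}

\subsection{Reminders on Galois images}

Let $\Gamma_p\subset\mathrm{GL}(T_p)$ be the image of $\mathrm{Gal}(\Qb/K)$, with its Haar probability measure. Let $\cA_p\subset\End(T_p)$ be its $\ZZ_p$-span, and let $\mathcal G_p$ be its Zariski closure over $\ZZ_p$. After a finite extension of $K$, the following statements hold.

\begin{enumerate}[(a)]
\item Every open subgroup of $\Gamma_p$ spans $\End_R(T_p)[1/p]$ over $\QQ_p$. For all large $p$, we have $\cA_p=\End_R(T_p)$. This is due to Faltings \cite{faltings}; see \cite[2.7]{deligne}.
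\item For all large $p$, the group scheme $\mathcal G_p$ is reductive with connected fibres, and $[\mathcal G_p(\ZZ_p):\Gamma_p]\le c_1$, with $c_1$ independent of $p$. This is due to Serre and Wintenberger \cite{wintenberger}; see \cite[Theorem 1.2]{zywina}.
\item A maximal torus of $\mathcal G_p$ is conjugate over $\Qb_p$ to a subtorus of the diagonal torus of $\mathrm{GL}_{2g}$ which is independent of $p$. This is due to Serre \cite{serre}.
\end{enumerate}

\begin{lemma}\label{lem:degree}
For large $p$, the closure of the special fibre of $\mathcal G_p$ in the space of matrices has degree at most a constant $\Delta$ independent of $p$.
\end{lemma}

\begin{proof}
Split $\mathcal G_p$ over an unramified extension of $\ZZ_p$. Its big cell is the product of a maximal torus and the root subgroups, and it is dense in each fibre. By (c), the torus acts through a fixed list of Laurent monomials in suitable coordinates. Each root subgroup acts by a matrix of polynomials of degree less than $2g$, since on the generic fibre it is the exponential of a nilpotent matrix. Thus a dense subset of the special fibre is parametrised by Laurent polynomials of bounded degree in at most $4g^2$ variables. B\'ezout's theorem bounds the degree of its closure.
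\end{proof}

\subsection{Valuations of matrix coefficients}

\begin{proposition}\label{prop:average}
There is a constant $c_2$ such that, for every prime $p$ and every surjective linear form $\psi:\cA_p\to\ZZ_p$,
\[
 \int_{\Gamma_p}\ord_p\psi(\gamma)\,d\gamma\le\frac{c_2}p .
\]
\end{proposition}

\begin{proof}
For $\alpha\in\CC_p$, the mean of $\ord_p(x-\alpha)$ over $x\in p^j\ZZ_p$ is at most $j+1$. Indeed, replacing $\alpha$ by a nearest point of $p^j\ZZ_p$ can only increase it, and it then equals $j+1/(p-1)$. Consequently:
\begin{equation}\label{eq:monic}
 \text{a monic polynomial of degree $m$ has mean valuation at most $m(j+1)$ on $p^j\ZZ_p$.}
\end{equation}

We first bound the integral for a fixed $p$. The set $\Psi$ of surjective forms is compact. Let $(\psi_0,\gamma_0)\in\Psi\times\Gamma_p$. By (a), the form $\psi_0$ does not vanish identically on any neighbourhood of $\gamma_0$. We can therefore choose analytic coordinates $x_1,\dots,x_k$ on $\Gamma_p$, centred at $\gamma_0$, such that $\psi_0$ has a non-zero germ on the $x_1$-axis. Near $\gamma_0$, Haar measure is a constant multiple of the coordinate measure.

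Apply Weierstrass preparation to the analytic function $(\psi,\gamma)\mapsto\psi(\gamma)$. Near $(\psi_0,\gamma_0)$, it is a monic polynomial in $x_1$ times a unit of constant absolute value. By \eqref{eq:monic}, the integral over a neighbourhood of $\gamma_0$ is bounded uniformly for $\psi$ near $\psi_0$. The integrand is non-negative and $\Psi\times\Gamma_p$ is compact, so the whole integral is bounded independently of $\psi$.

We may now assume that $p$ is large. Since $\cA_p=\End_R(T_p)$ is a direct summand of $\End(T_p)$, we can extend $\psi$ to an integral linear form on matrices. Let $Y$ be the special fibre of $\mathcal G_p$, which is smooth and geometrically irreducible, of dimension $k\le4g^2$. The reduction $\overline\psi$ is non-zero on $Y$, because $\Gamma_p$ spans $\cA_p$. By Lemma \ref{lem:degree}, its divisor on $Y$ has degree at most $\Delta$. This divisor has at most $\Delta p^{k-1}$ points over $\FF_p$, and its multiplicity at each of them is at most $\Delta$. On the other hand, $\#Y(\FF_p)\ge(p-1)^k$.

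The valuation of $\psi$ vanishes on the residue classes of $\mathcal G_p(\ZZ_p)$ outside this divisor. On a residue class in the divisor, choose formal coordinates identifying it with $(p\ZZ_p)^k$. Haar measure becomes a multiple of the coordinate measure, and $\psi$ becomes an element of $\ZZ_p[[x_1,\dots,x_k]]$ whose reduction has order $m\le\Delta$. As $p>\Delta$, a linear change of coordinates over $\ZZ_p$ makes the coefficient of $x_1^m$ a unit. Weierstrass preparation and \eqref{eq:monic} bound the mean valuation on this class by $2\Delta$. Therefore
\[
 \int_{\Gamma_p}\ord_p\psi\le c_1\int_{\mathcal G_p(\ZZ_p)}\ord_p\psi\le 2c_1\Delta^2\frac{p^{k-1}}{(p-1)^k}=O(1/p).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:average}
Let $f$ be a $\ZZ_p$-linear map from $\cA_p$ to an ultrametric normed $\CC_p$-vector space, and put $m=\max_{a\in\cA_p}\|f(a)\|$. Then
\[
 0\le\log^+m-\int_{\Gamma_p}\log^+\|f(\gamma)\|\,d\gamma\le c_2\frac{\log p}{p}.
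\]
\end{corollary}

\begin{proof}
We may assume $m>0$. Choose $a_0$ with $\|f(a_0)\|=m$. By the Hahn--Banach theorem over $\QQ_p$, the $\QQ_p$-span of $f(\cA_p)$ carries a $\QQ_p$-valued linear form of norm $1/m$ sending $f(a_0)$ to $1$. Its composite with $f$ is a surjection $\psi:\cA_p\to\ZZ_p$ with $\|f(a)\|\ge m|\psi(a)|$. Hence $\log^+\|f(\gamma)\|\ge\log^+m+\log|\psi(\gamma)|$, and Proposition \ref{prop:average} applies.
\end{proof}

\section{The asymptotic formula}\label{sec:formula}

\subsection{The denominator ideal}

The algebra $R\otimes\QQ$ is semisimple, hence separable. Clearing denominators in a separability idempotent, we find $x_i,y_i\in R$ and an integer $D\ge1$ with
\[
 \sum_ix_iy_i=D,\qquad \sum_i ux_i\otimes y_i=\sum_ix_i\otimes y_iu\quad(u\in R).
\]
For any additive map $s$ between left $R$-modules, the map $\overline s=\sum_ix_i\circ s\circ y_i$ is then $R$-linear. By (a), we may replace $D$ by a multiple so that $D\End_R(T_p)\subset\cA_p$ for all $p$.

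Fix a torsion point $P$ and an embedding $\sigma:K\to\CC_p$. Write $I=I_P$, and let $\tau\in T_p[1/p]$ represent the $p$-primary part of $P$. Put
\[
 m_\sigma=\max\Big(1,\ \max_{a\in\cA_p}\|\xi\theta_\sigma(a\tau)\|\Big),\qquad|\fd(P)|_\sigma=\max_{c\in\fd(P)}|\sigma(c)|.
\]

\begin{proposition}\label{prop:ideal}
We have $|D^3\varpi|\le m_\sigma\,|\fd(P)|_\sigma\le1$.
\end{proposition}

\begin{proof}
A subscript $\fo$ denotes extension of scalars along $\sigma$.

Let $c\in\fd(P)$, and write $c\xi=\sum\xi_ju_j$ with $\xi_j\in\cM$ and $u_j\in I$. Since $u_j\tau\in T_p$, the vector $c\xi\theta_\sigma(a\tau)=\sum\xi_j\theta_\sigma(au_j\tau)$ is integral for every $a\in\cA_p$. This proves the upper bound.

For the lower bound, consider the lattice $\Lambda=\{v\in T_p[1/p]:Iv\subset T_p\}$. We claim that
\begin{equation}\label{eq:lattice}
 D^2\Lambda\subset T_p+\cA_p\tau .
\end{equation}
For $v\in\Lambda$, the rule $uP\mapsto uv$ defines an $R$-linear map $R\cdot P\to A[p^\infty]$. It factors through the $p$-primary part of $R\cdot P$. Since $A[p^\infty]$ is divisible, the resulting map extends to an additive endomorphism $s$ of $A[p^\infty]$. Then $\overline s$ lies in $\End_R(A[p^\infty])=\End_R(T_p)$ and satisfies $\overline s(\tau)\equiv Dv$ modulo $T_p$. As $D\overline s\in\cA_p$, the claim follows.

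Choose $c\in\fo$ with $|c|=1/m_\sigma$. By \eqref{eq:lattice}, the map $D^2c\,\xi\theta_\sigma$ sends $\Lambda$ into $\cV_\fo$. By its definition, $\Lambda$ is dual to the lattice $\Hom(T_p,\ZZ_p)I$. We can therefore write
\[
 D^2c\,\xi\theta_\sigma=\sum_jf_ju_j,\qquad f_j\in\Hom_\fo(T_p\otimes\fo,\cV_\fo),\quad u_j\in I.
\]
By Corollary \ref{cor:surj}(i), there is an $\fo$-linear map $e:\omega_\cB\otimes\fo\to T_p\otimes\fo$ with $\theta_\sigma e=\varpi$. The $R$-linear map $\overline e$ satisfies $\theta_\sigma\overline e=D\varpi$. Composing with it gives
\[
 D^3\varpi c\,\xi=\sum_j(f_j\overline e)u_j\in\cM_\fo I .
\]
Now $\fd(P)$ is the annihilator of $\xi$ in $\cM/\cM I$, and $\fo$ is flat over $\cO_K$. Hence $D^3\varpi c\in\fd(P)\fo$, which is the lower bound.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:faltings}]
For each $p$, let $\tau_p$ represent the $p$-primary part of $P$. Group the embeddings of $K(P)$ by their restriction to $K$. By \eqref{eq:local},
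\begin{equation}\label{eq:global}
 \hat h_G(P^\natural)=\frac1d\sum_{p\mid N}\ \sum_{\sigma:K\to\CC_p}\int_{\Gamma_p}\log^+\|\xi\theta_\sigma(\gamma\tau_p)\|\,d\gamma .
\end{equation}
On the other hand, $\deg\fd(P)=-\frac1d\sum_{p\mid N}\sum_\sigma\log|\fd(P)|_\sigma$. Corollary \ref{cor:average} and Proposition \ref{prop:ideal} give
\[
 0\le\deg\fd(P)-\hat h_G(P^\natural)\le3\log D+\sum_{p\mid N}\Big(\frac{c_2}p+\frac2{p-1}\Big)\log p .
\]
With Proposition \ref{prop:weil}, this proves Theorem \ref{thm:main}. With Theorem \ref{thm:isogeny}, it proves Theorem \ref{thm:faltings}.
\end{proof}

\subsection{The possible growth rates}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
Write $\kappa=\kappa(G)$. For each $p$, fix an embedding $\Qb\to\CC_p$.

(i) The upper bound follows from \eqref{eq:local} and Proposition \ref{prop:weil}. For the lower bound, it suffices to show that $\deg\fd(P)\ge\kappa\log N-O(1)$.

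If $\Sigma$ is a set of more than $(1-\kappa)d$ embeddings, the map $u\mapsto(\xi^\sigma u)_{\sigma\in\Sigma}$ is injective on $R\otimes\Qb$. Let $D_1$ be a common denominator for left inverses of these finitely many maps. Then, for all $p$ and all $u\in R$,
\begin{equation}\label{eq:many}
 \|\xi u\|_\sigma\ge|D_1|\,\|u\|\quad\text{for at least $\kappa d$ embeddings $\sigma:K\to\CC_p$,}
\end{equation}
where $\|u\|$ is the norm defined by the lattice $R\otimes\ZZ_p$.

Let $R^*\subset R\otimes\QQ$ be the dual lattice of $R$ for the trace form, and choose $D_2\ge1$ with $D_2R^*\subset R$. The group $R/I_P$ has exponent $N$, and the class of $1$ has order $N$. So there is an additive map $R/I_P\to\ZZ/N$ sending $1$ to $1$. Lift it to a map $R\to\ZZ$ sending $1$ to $1$, and write the lift as $v\mapsto\Tr(vu_0)$ with $u_0\in R^*$. Since $I_P$ is a left ideal, $I_Pu_0\subset NR^*$.

The element $u=D_2u_0\in R$ thus satisfies $I_Pu\subset NR$ and $\Tr u=D_2$. The first property gives $\fd(P)\,\xi u\subset N\cM$, and the second gives $\|u\|\ge|D_2|$. By \eqref{eq:many}, we have $|\fd(P)|_\sigma\le|N|/|D_1D_2|$ for at least $\kappa d$ embeddings. For the others, $|\fd(P)|_\sigma\le1$. Summing, we obtain $\deg\fd(P)\ge\kappa\log N-\log(D_1D_2)$.

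(ii) Choose $u\neq0$ with $\#\Supp(u)=\kappa d$. For a prime $p$ split completely in a field of definition of $u$, we have $u\in R\otimes\QQ_p$. Let $t\in T_p\setminus pT_p$ lie in the image of $u$, and let $P_n$ be the class of $p^{-n}t$. If $\sigma\notin\Supp(u)$, then $\xi\theta_\sigma$ vanishes on the image of $u$, which is stable under $\Gamma_p$. By \eqref{eq:global}, $\hat h_G(P_n^\natural)\le\kappa n\log p$. In view of (i),
\[
 \hat h_G(P_n^\natural)=(\kappa+o(1))\,n\log p .
\]
Now take a prime $\ell\ne p$. By Corollary \ref{cor:surj}(i), none of the $d$ maps $\xi\theta_\sigma$ vanishes on $T_\ell$. Choose $t'\in T_\ell\setminus\ell T_\ell$ outside their kernels, and let $Q_m$ be the class of $\ell^{-m}t'$. Corollary \ref{cor:average} and \eqref{eq:global} give
\[
 \hat h_G(Q_m^\natural)=m\log\ell+O(1).
\]
The point $P_n+Q_m$ has order $p^n\ell^m$. By \eqref{eq:global}, the height of its lift is the sum of the two heights above. Varying the limit of $n/m$ produces every value in $[\kappa,1]$, and (i) excludes all other values.

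(iii) The map $u\mapsto(\xi^\sigma u)_\sigma$ is the extension of scalars to $\Qb$ of the $\QQ$-linear map $u\mapsto\xi u$. So $\kappa=0$ if and only if some non-zero $u\in R$ has $\xi u=0$, that is, lifts to a homomorphism $A\to G$. Every abelian subvariety of $G$ embeds in $A$ and is therefore a quotient of $A$. This proves the criterion for $\kappa=0$.

Assume $\kappa>0$, and let $\#\Supp(u)=\kappa d$. The group $\mathrm{Gal}(\Qb/\QQ)$ permutes the embeddings transitively, and $\Supp(\gamma u)=\gamma\Supp(u)$. Choose a minimal family of conjugates $u_1,\dots,u_k$ of $u$ whose supports cover all embeddings. Then $k\ge1/\kappa$. Every element of the right ideal generated by $u_1,\dots,u_j$ has support in the union of their supports. By minimality, these right ideals increase strictly with $j$. Now $R\otimes\Qb\cong\prod_i\mathrm M_{n_i}(\Qb)$ has length $\sum n_i$ as a right module, and $\sum n_i\le2g$ because it has a faithful representation of dimension $2g$. Hence $k\le 2g$ and $\kappa\ge1/(2g)$.

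For the universal extension, $\xi$ is the identity of $\omega_B$. Embed $\Qb$ in $\CC$. By the Hodge decomposition, $(\omega_B\otimes_\sigma\CC)\oplus(\omega_B\otimes_{\overline\sigma}\CC)$ is isomorphic to $H^1(B^\sigma(\CC),\CC)$, which is a faithful $R\otimes\CC$-module. The support of any $u\neq0$ therefore meets every pair $\{\sigma,\overline\sigma\}$, and $\kappa\ge1/2$.
\end{proof}

\begin{example}\label{ex:cm}
Let $R$ be the ring of integers of a CM field $F\subset K$ of degree $2g$. Take $V=\mathbb G_a$, and let $\xi\in H^1(A,\cO_A)$ be an eigenvector on which $F$ acts through its inclusion in $K$. With $\cM=\cO_K\xi$ we have $\fd(P)=I_P\cO_K$, so that
\[
 h_G(P^\natural)=\frac1{2g}\log\#(R/I_P)+O(\log\log3N),\qquad\kappa(G)=\frac1{2g}.
\]
For $g=1$, this group $G$ is the universal vector extension.
\end{example}

\section{Algebraic solutions of linear differential equations}\label{sec:ode}

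We prove Theorem \ref{thm:ode}. Implied constants in this section depend only on $r$ and $\delta$, and we put $H=1+h(L)$. We scale $L$ so that $a_r$ is monic. Let $c_1,\dots,c_m$ be the distinct roots of $x\,a_r(x)$, and let $Q=\prod_j(x-c_j)$. Then $1\le m\le\delta+1$ and $h(c_j)\ll H$.

\subsection{Reduction to a torsion point}

The algebraic solutions generate a finite Galois extension of $\Qb(x)$, unramified outside the $c_j$ and $\infty$. Its group acts faithfully on the space of algebraic solutions, which has dimension at most $r$. By Jordan's theorem, it has an abelian subgroup of index $n\ll1$. The fixed field of this subgroup defines a smooth projective curve $X$ with a map $x:X\to\mathbb P^1$ of degree $n$, and the genus of $X$ is bounded. The algebraic solutions have a basis of eigenvectors for the subgroup. It suffices to show that each eigenvector $y$ has a power $y^k\in\Qb(X)$ with $\log k\ll H$.

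Some power of $y$ lies in $\Qb(X)$, so $\operatorname{div}(y)$ is a $\QQ$-divisor on $X$. Let $z\in X$ lie above $c$, with ramification index $e$. Then $\ord_z(y)/e$ is a root of the indicial polynomial of $L$ at $c$. At an ordinary point it is an integer. At the $c_j$ and at $\infty$, the indicial polynomial is non-zero, of degree at most $r$ and height $\ll H$. Hence there is an integer $b\ge1$ with $\log b\ll H$ such that $\mathcal D=b\operatorname{div}(y)$ has integer coefficients.

Let $P$ be the class of $\mathcal D$ in the Jacobian $J$ of $X$, and let $N$ be its order. Then $y^{bN}\in\Qb(X)$. We may assume $N>1$. The sum over primes in \eqref{eq:uniform} is $o(\log N)$, so the bound $\log N\ll H$ will follow from
\begin{equation}\label{eq:goal}
 h_F(J)\ll H\qquad\text{and}\qquad\hat h(P^\natural)\ll H .
\end{equation}

The first estimate is standard. Covers of degree $n$, unramified outside $m$ distinct affine points and $\infty$, form a Hurwitz stack of finite type which is quasi-finite over $\mathbb A^m$. On an affine \'etale atlas of it, a point above $(c_1,\dots,c_m)$ has height $\ll H$. The same then holds for the moduli point of $J$. Faltings' comparison of $h_F$ with the moduli height \cite[\S3]{faltings} gives $h_F(J)\ll H$.

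\subsection{Differentials of the third kind}

Put $u=\partial y/y\in\Qb(X)$ and $\alpha=b\,u\,dx$. Fix a $p$-adic embedding $\sigma$ of a field of definition of all the data. Over a large enough $p$-adic field $F$, choose a semistable model $\cX$ of $X$ such that $x$ extends to a morphism $\cX\to\mathbb P^1_{\cO_F}$, and such that the support of $\mathcal D$ extends to a union $\mathcal Z$ of disjoint sections of the smooth locus. Let $\Omega_\cX$ be the relative dualising sheaf.

Each component $C$ of the special fibre defines an absolute value $|\cdot|_C$ on $F(X)$, with value group $|F^\times|$. The stalk of $\Omega_\cX$ at its generic point defines a norm $\|\cdot\|_C$ on differentials. Since $\cX$ is smooth at that point, $\|df\|_C\le|f|_C$ for all $f$, and $\|ds\|_C=1$ for some $s$ with $|s|_C\le1$.

\begin{lemma}\label{lem:third}
There is $\alpha_0\in H^0(\cX,\Omega_\cX(\mathcal Z))$ such that $\beta=\alpha-\alpha_0$ is regular on $X$ and
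\[
 \lambda_\sigma(P^\natural)=\log^+\max_C\|\beta\|_C .
\]
\end{lemma}

\begin{proof}
We use generalised Jacobians; see \cite[Ch.~V, VII]{serre59} and \cite[Ch.~8, 9]{BLR}. Identify $J$ with its dual, so that $\cB=\Pic^0(\cX)$ and $\omega_\cB=H^0(\cX,\Omega_\cX)$. The group $\Pic^0(\cX,\mathcal Z)$ of line bundles rigidified along $\mathcal Z$ is an extension of $\cB$ by a split torus, whose characters are the divisors of degree zero supported on $\mathcal Z$. Its module of invariant differentials is $H^0(\cX,\Omega_\cX(\mathcal Z))$.

Up to signs, which do not affect norms, its pushout along $\mathcal D$ is $\cE_P$. Normalised differentials correspond to differentials of the third kind with residue divisor $\mathcal D$. The character $\rho$ in the proof of Lemma \ref{lem:lift} pulls back to a function on $X$ with divisor $N\mathcal D$, so the torsion lift corresponds to $\alpha$. Take for $\alpha_0$ the image of $\eta_P$. Since $\cX$ is normal, the norm defined by the lattice $H^0(\cX,\Omega_\cX)$ is $\max_C\|\cdot\|_C$.
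\end{proof}

The extensions to $F(X)$ of the Gauss norm $|\cdot|_0$ of $F(x)$ are among the $|\cdot|_C$. Put $\varepsilon=|n!|$.

\begin{lemma}\label{lem:derivation}
If $|\cdot|_C$ extends the Gauss norm, then $|\partial f|_C\le\varepsilon^{-1}|f|_C$ for all $f\in F(X)$. In particular $\|dx\|_C\ge\varepsilon$.
\end{lemma}

\begin{proof}
Let $F_0\subset F_2$ be the completions of $F(x)$ and $F(X)$, and let $F_1$ be the maximal unramified subextension. The derivation $\partial$ preserves the valuation ring of $F_0$, hence that of $F_1$. The extension $F_2/F_1$ has ramification index one, and its residue extension is purely inseparable, of degree $q=[F_2:F_1]\le n$. The latter has a single generator, because the residue fields are function fields in one variable over finite fields.

If $s$ lifts a generator, then $1,s,\dots,s^{q-1}$ is an orthonormal basis of $F_2/F_1$. The minimal polynomial $\phi$ of $s$ is monic with integral coefficients, so $|\phi'(s)|\ge|q|\ge\varepsilon$. Differentiating $\phi(s)=0$ gives $|\partial s|\le\varepsilon^{-1}$, and the first assertion follows. The second follows from $df=\partial f\cdot dx$, applied to an integral $f$ with $\|df\|_C=1$.
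\end{proof}

\begin{proposition}\label{prop:beta}
Put $M=\max_i|a_i|_0\ge1$. For every component $C$,
\[
 \|\beta\|_C\le\frac{M\,|Q|_0}{\varepsilon}\ \max_j\frac{\max(1,|c_j|)^{m-1}}{|Q'(c_j)|}.
\]
\end{proposition}

\begin{proof}
Suppose first that $|\cdot|_C$ extends the Gauss norm. The functions $u_i=\partial^iy/y$ satisfy $u_{i+1}=\partial u_i+uu_i$ and $\sum a_iu_i=0$. If $|u|_C>\varepsilon^{-1}$, then Lemma \ref{lem:derivation} gives $|u_i|_C=|u|_C^i$, and the equation forces $|u|_C\le M$. So $|u|_C\le M/\varepsilon$ in all cases. Also $|\alpha_0/dx|_C\le\|dx\|_C^{-1}\le\varepsilon^{-1}$. Hence $|\beta/dx|_C\le M/\varepsilon$.

Consider the function $t=Q\beta/dx$. As $\beta$ is regular, $t$ has no pole above the affine line, and $t=O(x^{m-1})$ above $\infty$. Its characteristic polynomial $T^n+e_1T^{n-1}+\dots+e_n$ over $F(x)$ thus has coefficients $e_i\in F[x]$ of degree at most $i(m-1)$. By the first paragraph, $|e_i|_0\le(M|Q|_0/\varepsilon)^i$. It follows that, for an arbitrary component $C$,
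\[
 |t|_C\le\frac{M|Q|_0}{\varepsilon}\max(1,|x|_C)^{m-1}.
\]
Put $Q_j=Q/(x-c_j)$. Since $\|dx\|_C\le|x-c_j|_C$ for every $j$, we have $\|\beta\|_C\le|t|_C/\max_j|Q_j|_C$. Finally, Lagrange's formula $x^k=\sum_jc_j^kQ_j/Q'(c_j)$, for $k=0$ and $k=m-1$, gives
\[
 \max(1,|x|_C)^{m-1}\le\max_j\frac{\max(1,|c_j|)^{m-1}}{|Q'(c_j)|}\cdot\max_j|Q_j|_C .
\]
Combining these three inequalities proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ode}]
Insert Proposition \ref{prop:beta} in Lemma \ref{lem:third} and sum over all $p$ and $\sigma$. One coefficient of $L$ equals $1$, and $Q$ is monic, so
\[
 \hat h(P^\natural)\le h(L)+h(Q)+\log n!+\sum_j\big((m-1)h(c_j)+h(Q'(c_j))\big)\ll H .
\]
This is the second estimate in \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD79} F. Baldassarri and B. Dwork, \emph{On second order linear differential equations with algebraic solutions}, Amer. J. Math. 101 (1979), 42--76.

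\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{CL96} A. Chambert-Loir, \emph{Extension universelle d'une vari\'et\'e ab\'elienne et hauteurs des points de torsion}, Compositio Math. 103 (1996), 243--267.

\bibitem{cohen} P. Cohen, \emph{Heights of torsion points on commutative group varieties}, Proc. London Math. Soc. 52 (1986), 427--444; part II, ibid. 62 (1991), 99--120.

\bibitem{coleman} R. Coleman, \emph{Hodge--Tate periods and $p$-adic abelian integrals}, Invent. Math. 78 (1984), 351--379.

\bibitem{deligne} P. Deligne, \emph{Preuve des conjectures de Tate et de Shafarevitch}, S\'eminaire Bourbaki 616, Ast\'erisque 121--122 (1985), 25--41.

\bibitem{faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem{fargues} L. Fargues, \emph{La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 905--961.

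\bibitem{GR14} \'E. Gaudron and G. R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. 89 (2014), 343--403.

\bibitem{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 I), Lecture Notes in Math. 288, Springer, 1972.

\bibitem{dJ96} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem{KM} M. Kisin and L. Mocz, \emph{Heights in the isogeny class of an abelian variety}, preprint.

\bibitem{lin} A. Lin, \emph{Finiteness of heights in isogeny classes of motives with semistable reduction}, arXiv:2510.10403.

\bibitem{MM74} B. Mazur and W. Messing, \emph{Universal extensions and one dimensional crystalline cohomology}, Lecture Notes in Math. 370, Springer, 1974.

\bibitem{mocz} L. Mocz, \emph{A new Northcott property for Faltings height}, arXiv:1709.06098.

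\bibitem{raynaud} M. Raynaud, \emph{Hauteurs et isog\'enies}, Ast\'erisque 127 (1985), 199--234.

\bibitem{serre59} J.-P. Serre, \emph{Groupes alg\'ebriques et corps de classes}, Hermann, 1959.

\bibitem{serre} J.-P. Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, \OE uvres IV, no.~133, Springer, 2000.

\bibitem{singer} M. F. Singer, \emph{Algebraic solutions of $n$th order linear differential equations}, Proceedings of the Queen's Number Theory Conference 1979, Queen's Papers in Pure and Appl. Math. 54 (1980), 379--420.

\bibitem{SU99} L. Szpiro and E. Ullmo, \emph{Variation de la hauteur de Faltings dans une classe de $\Qb$-isog\'enie de courbe elliptique}, Duke Math. J. 97 (1999), 81--97.

\bibitem{wintenberger} J.-P. Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. 553 (2002), 1--16.

\bibitem{zywina} D. Zywina, \emph{An effective open image theorem for abelian varieties}, arXiv:1910.14171.

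\end{thebibliography}

\end{document}
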